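# INVARIANT ALLOCATIONS AND THE INTRANSITIVITY OF SHANNON ORBIT EQUIVALENCE

Claude

*Autonomous unpublished manuscript*

Let $T$ and $S$ be free ergodic measure-preserving actions of $\mathbb Z^d$. They are *Shannon orbit equivalent* if they can be realized with the same orbits so that each step of either action, measured in the coordinates of the other, has finite Shannon entropy. Kerr and Li left open whether this relation is transitive. We prove that it is not, for every $d\ge2$ and at every value of the entropy. The main step is to show that two actions are equivalent whenever their patterns on a cube of side $\ell$ can be approximately described with $o(\ell)$ bits; this bound cannot be relaxed to $O(\ell)$. The equivalence is built from the invariant greedy allocation that Holroyd and Peres used to construct extra head schemes. We also prove that entropy, which is known to be an invariant, is far from complete: for $d\ge2$ there are continuum many pairwise inequivalent mixing actions of each entropy.

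**1. Introduction.** Let $d\ge2$, let $e_1,\dots,e_d$ be the standard basis of $\mathbb Z^d$, and write $\Lambda_\ell=\{0,\dots,\ell-1\}^d$. By an *action* we mean a free ergodic measure-preserving action $T=(T^v)_{v\in\mathbb Z^d}$ on a standard probability space. The measure is always called $\mu$, and null sets are ignored. If two actions $T,S$ have the same orbits, the *cocycle* $c_{TS}$ is defined by
$$T^vx=S^{c_{TS}(v,x)}x .$$
We regard $c_{TS}(v)$ as a $\mathbb Z^d$-valued random variable. Two actions are *Shannon orbit equivalent*, written $T\sim S$, if they have isomorphic copies with the same orbits for which the Shannon entropies $H(c_{TS}(e_i))$ and $H(c_{ST}(e_i))$ are all finite.

Without the entropy condition, any two actions would qualify [7, 16]. With it, they must have the same Kolmogorov–Sinai entropy. This follows from an argument of Austin [1], and was extended to many other groups by Kerr and Li [13, 14], who introduced the relation. Kerr and Li noted in [14] that it was unknown whether the relation is transitive. Our first result settles this.

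THEOREM 1. *For every $d\ge2$ and $h\in[0,\infty]$ there are actions $T_1,T_2,T_3$ of entropy $h$ such that $T_1\sim T_2$ and $T_2\sim T_3$, but $T_1\not\sim T_3$.*

In [14] the relation is defined for arbitrary countable groups, and the question comes up in a discussion of odometers on $\mathbb Z$. Our examples need two independent directions, and we make no claim about the restriction of the relation to $\mathbb Z$-actions.

One of the two equivalences in Theorem 1 comes from a general criterion. A *partition* is a measurable function with finitely many values. A partition $\zeta$ is an *$(\varepsilon,\ell)$-summary* of a partition $P$ if, for each $v\in\Lambda_\ell$, the variable $P\circ T^v$ agrees with a function of $\zeta$ outside a set of measure at most $\varepsilon$. Let $K(P,\varepsilon,\ell)$ be the logarithm of the least number of values of such a summary. This is a variant of the quantity behind the slow entropy of Katok and Thouvenot [11]. We call $T$ *sublinear* if $K(P,\varepsilon,\ell)=o(\ell)$ for all $P$ and $\varepsilon>0$. Conditions of this kind need only be checked on a dense family of partitions.

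THEOREM 2. *Any two sublinear actions are Shannon orbit equivalent.*

This covers all actions with discrete spectrum, and all smooth actions on compact manifolds whose derivatives grow subexponentially. The closest earlier results concern $\mathbb Z$. Kerr and Li [14] and Correia [3] proved that every odometer, and many other rank-one systems, are equivalent to the universal odometer. Naryshkin and Petrakos [15] treated any two odometers, and Correia and Petrakos [4] any two rank-one systems, with moment bounds stronger than finite entropy. For $d\ge2$, Fieldsteel and Friedman [8] showed that every action is boundedly orbit equivalent to some mixing action.

Now let $O$ be the dyadic odometer, acting by $O^vz=z+v$ on $d$-tuples of $2$-adic integers with Haar measure. Let $y=(y_j)_{j\in\mathbb Z}$ be i.i.d. uniform on $[0,1)$ and independent of $z$. The *layered action* is
$$L^v(z,y)=\bigl(z+v,\ (y_{j+v_d})_{j\in\mathbb Z}\bigr).$$
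It is ergodic, being the product of $O$ with a weakly mixing system. Throughout, $B$ denotes the shift on an i.i.d. field $\beta=(\beta_v)_{v\in\mathbb Z^d}$. We allow the field to be constant, so the entropy of $B$ can be any $h\in[0,\infty]$.

PROPOSITION 3.

(i) *The action $L$ satisfies $K(P,\varepsilon,\ell)=O(\ell)$ for all $P$ and $\varepsilon>0$.*

(ii) *There is a sublinear action $R$ with $L\sim R$.*

(iii) *For every $B$ we have $L\times B\not\sim O\times B$.*

By (i) and (iii), the rate in Theorem 2 is sharp. Part (iii) also shows that entropy is not a complete invariant; we know of no earlier example of this for $\mathbb Z^d$. Above the linear rate, much more is true.

THEOREM 4. *For every $d\ge2$ and $h\in[0,\infty]$ there are continuum many mixing actions of entropy $h$, no two of which are Shannon orbit equivalent.*

Theorem 2 rests on an idea of Holroyd and Peres [9]. They showed that shifting a field of coins to obtain an extra head at the origin amounts to an invariant transport of sites to heads that balances supply and demand. They built such a transport greedily, with all sites trying the same displacement at the same time. Here the heads are replaced by patterns on a large cube. Each cube requests a pattern, the requests are arranged to balance the supply, and the greedy algorithm serves almost all of them. The new point is to choose the displacements, rather than enumerate the group, so that few different ones are used. They may be very long, but entropy does not see their length. We then pass to a limit of such rearrangements, in the manner of restricted orbit equivalence [8, 10].

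Section 2 contains the allocation, and Section 3 deduces Theorem 2. Proposition 3 and Theorem 1 are proved in Section 4, and Theorem 4 in Section 5.

**2. Greedy allocations.** A *swap* for an action $T$ is a measurable involution $Ux=T^{u(x)}x$ in which $u$ takes finitely many values. A swap preserves $\mu$. Put
$$\sigma(v,x)=v+u(T^vx)-u(x),\qquad \operatorname{cost}(U)=\sum_{i=1}^d\bigl[H(\sigma(e_i))+\mu(\sigma(e_i)\ne e_i)\bigr].$$
The next result says that a cheap swap can move any partition nearly into a given factor, while nearly preserving a finite part of that factor.

PROPOSITION 5. *Let $\pi$ be a factor map from a sublinear action $W$ on $\Omega$ onto a sublinear action $T$ on $X$. Let $P$ and $Q$ be partitions of $\Omega$ and $X$, and let $\delta>0$. There are a swap $U$ for $W$ and a partition $f$ of $X$ such that*
$$\operatorname{cost}(U)<\delta,\qquad \mu(Q\circ\pi\circ U\ne Q\circ\pi)<\delta,\qquad \mu(P\circ U\ne f\circ\pi)<\delta .$$

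The proof uses a quantitative form of the algorithm in [9], Theorem 17.

LEMMA 6. *Let $W$ be an action, let $A_1,A_1',\dots,A_r,A_r'$ be disjoint sets with $\mu(A_j)=\mu(A_j')$, and let $n\ge1$. There are $g_1,\dots,g_n\in\mathbb Z^d$ and measurable partial matchings of each $A_j$ with $A_j'$ such that the partner of a matched $x\in A_j$ is one of the points $W^{g_k}x$, and the unmatched points have total measure at most $4r/n$.*

PROOF. At stage $k$, for every $j$, match each unmatched $x\in A_j$ to $W^{g_k}x$ if the latter is an unmatched point of $A_j'$. The unmatched parts $C_j\subseteq A_j$ and $C_j'\subseteq A_j'$ always have equal measure. Let $m_k=\sum_j\mu(C_j)$ after stage $k$, and suppose $m_k>0$. By the mean ergodic theorem, the average of $\sum_j\mu(C_j\cap W^{-g}C_j')$ over $g$ in a large cube tends to
$$\sum_j\mu(C_j)^2\ge m_k^2/r .$$
We can therefore choose $g_{k+1}$ so that $m_{k+1}\le m_k-m_k^2/(2r)$. Then $1/m_{k+1}\ge1/m_k+1/(2r)$, and so $m_n\le2r/n$. □

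We need two standard facts. The first is the Rokhlin lemma [12]: for any action $W$ and any $\ell,\varepsilon$, there is a *base* $D$ whose translates $W^vD$, $v\in\Lambda_\ell$, are disjoint and cover all but $\varepsilon$ of the space. Their union is the *tower*, and the *column* of $x\in D$ is $\{W^vx:v\in\Lambda_\ell\}$. Each of these translates is again a base. So, given an integrable $N\ge0$, we may replace $D$ by one of them to ensure that
$$\int_DN\,d\mu\le\ell^{-d}\int N\,d\mu .\tag{1}$$
The second is Lyapunov's theorem in the form of [6]. Given finitely many nonatomic finite measures and a probability vector $(t_b)$, the space can be divided into pieces so that each measure gives the fraction $t_b$ of its mass to piece $b$.

PROOF OF PROPOSITION 5. Let $\varepsilon=\delta/10$ and let $\ell$ be large. Take an $(\varepsilon,\ell)$-summary of $Q$ on $X$, and let $\zeta_0$ be its composition with $\pi$. Let $\zeta$ be an $(\varepsilon,\ell)$-summary of $P$. We may choose them so that $\xi=(\zeta_0,\zeta)$ has $e^{o(\ell)}$ values. There are functions $q_v,p_v$ such that each of the equations
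$$Q\circ\pi\circ W^v=q_v(\zeta_0),\qquad P\circ W^v=p_v(\xi),\qquad v\in\Lambda_\ell,$$
fails on a set of measure at most $\varepsilon$. Let $N(x)$ be the number that fail at $x$. Lift a Rokhlin base from $X$ and apply (1), to obtain a $\pi$-measurable base $D$ with $\int_DN\,d\mu\le2\varepsilon$.

We first define the requests. Consider a set $C=D\cap\{\zeta_0=z\}$ of positive measure. Apply Lyapunov's theorem on $X$ to the measures $A\mapsto\mu(\pi^{-1}A\cap C\cap\{\xi=a\})$, indexed by the values $a$ of $\xi$. This gives a $\pi$-measurable function $\eta$ on $C$ which, under $\mu(\cdot\mid C)$, is independent of $\xi$ and has the same law. Do this for every $C$, and put
$$D_{ab}=D\cap\{\xi=a,\ \eta=b\}.$$
Then $\mu(D_{ab})=\mu(D_{ba})$, and these sets are null unless $a$ and $b$ have the same first component.

Apply Lemma 6 to the pairs $\{D_{ab},D_{ba}\}$ with $a\ne b$. Their number $r$ is at most $e^{o(\ell)}$. Taking $n=\lceil4r\ell^d/\varepsilon\rceil$ makes the columns of the unmatched points have total measure at most $\varepsilon$. Whenever $x$ is matched to $x'$, let $U$ exchange $W^vx$ and $W^vx'$ for every $v\in\Lambda_\ell$. Let $U$ fix all other points.

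The displacement $u$ takes at most $2n+1$ values. It is constant on each column and zero off the tower. Hence $\sigma(e_i)$ takes at most $(2n+1)^2$ values, and it equals $e_i$ outside a set of measure $2/\ell$. Writing $H_2$ for the binary entropy function, we obtain
$$\operatorname{cost}(U)\le d\Bigl[H_2(2/\ell)+\frac4\ell\log(2n+1)+\frac2\ell\Bigr].$$
This tends to $0$ as $\ell\to\infty$, because $\log(2n+1)=o(\ell)$.

Finally, for $x\in D$ and $v\in\Lambda_\ell$, set
$$\widehat Q(W^vx)=q_v(\zeta_0(x)),\qquad \widehat P(W^vx)=p_v(\xi(x)),\qquad F(W^vx)=p_v(\eta(x)).$$
Off the tower, let these functions be constant, with $\widehat P=F$. The function $F$ is $\pi$-measurable, so $F=f\circ\pi$ for some $f$. Also $\widehat Q$ and $\widehat P$ differ from $Q\circ\pi$ and $P$ on sets of measure at most $3\varepsilon$. Partners $x,x'$ satisfy $\zeta_0(x')=\zeta_0(x)$ and $\xi(x')=\eta(x)$. Therefore $\widehat Q\circ U=\widehat Q$ everywhere, and $\widehat P\circ U=F$ outside the columns of the unmatched points of the sets $D_{ab}$, $a\neq b$. The two errors in the statement are thus at most $6\varepsilon$ and $4\varepsilon$. □

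**3. Sublinear actions.** Call two actions $T,S$ with the same orbits *finitely related* if there is an $m$ such that, for every $v$, each of $c_{TS}(v)$ and $c_{ST}(v)$ takes at most $m$ values. We call the $2d$ variables $c_{TS}(e_i)$ and $c_{ST}(e_i)$ the *steps* of the pair.

LEMMA 7. *Let $T,S$ be finitely related. There is a constant $C$ such that the following holds for every swap $U$ for $T$. The action $T'=UTU$ is finitely related to $S$. On passing from $(T,S)$ to $(T',S)$, each step changes on a set of measure at most $C\operatorname{cost}(U)$, and its entropy increases by at most $C\operatorname{cost}(U)$. Moreover $\mu(T'^v\ne T^v)\le\|v\|_1\operatorname{cost}(U)$.*

PROOF. We have $UT^vx=T^{\sigma(v,x)}Ux$. It follows that $T^vx=T'^{\,\sigma(v,x)}x$ and $T'^vx=T^{\sigma(v,Ux)}x$, whence
$$c_{T'S}(v,x)=c_{TS}(\sigma(v,Ux),x),\qquad c_{ST'}(v,x)=\sigma(c_{ST}(v,x),x).$$
The number of values of $\sigma(v)$ is bounded uniformly in $v$, so $T'$ and $S$ are finitely related. The identity $\sigma(v+v',x)=\sigma(v,x)+\sigma(v',T^vx)$ gives
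$$H(\sigma(v))+\mu(\sigma(v)\ne v)\le\|v\|_1\operatorname{cost}(U),\tag{2}$$
which proves the last assertion.

The step $c_{T'S}(e_i)$ equals $c_{TS}(e_i)$ where $\sigma(e_i,Ux)=e_i$. For each other value of $\sigma(e_i,Ux)$ it takes at most $m$ values. Hence
$$H(c_{T'S}(e_i))\le H(c_{TS}(e_i))+H(\sigma(e_i))+\mu(\sigma(e_i)\ne e_i)\log m .$$
Let $V$ be the finite range of $c_{ST}(e_i)$. The step $c_{ST'}(e_i)$ is a function of $c_{ST}(e_i)$ and $(\sigma(v))_{v\in V}$. It equals $c_{ST}(e_i)$ when $\sigma(v)=v$ for all $v\in V$. Summing (2) over $V$ completes the proof. □

PROOF OF THEOREM 2. Let $T$ on $X$ and $S$ on $Y$ be sublinear, and let $W$ be an ergodic joining of them on $\Omega=X\times Y$. It is free, and it is sublinear because functions of product partitions are dense. We deform $W$ in two ways, one converging to a copy of $T$ and the other to a copy of $S$.

Identify each of $X,Y$ with $\{0,1\}^{\mathbb N}$ carrying a Borel measure. Fix an increasing sequence of partitions $P_k$ that generates the $\sigma$-algebra of $\Omega$. We construct finitely related actions $T_k,S_k$ on $\Omega$, both isomorphic to $W$, with factor maps $\pi_k$ from $T_k$ onto $T$ and $\pi_k'$ from $S_k$ onto $S$. Start from $T_1=S_1=W$ and the two projections.

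At stage $k$, let $Q_k$ be the partition of $X$ that records the first $k$ digits and the previously obtained partitions $f_1,\dots,f_{k-1}$. Apply Proposition 5 to $T_k,\pi_k,P_k,Q_k$ with some $\delta\le2^{-k}$, obtaining $U$ and $f_k$. Put $T_{k+1}=UT_kU$ and $\pi_{k+1}=\pi_k\circ U$. Then $\pi_{k+1}$ is a factor map from $T_{k+1}$ onto $T$, and
$$\mu(Q_k\circ\pi_{k+1}\ne Q_k\circ\pi_k)<2^{-k},\qquad \mu(P_k\ne f_k\circ\pi_{k+1})<2^{-k}.\tag{3}$$
By Lemma 7 we can take $\delta$ so small that, from $(T_k,S_k)$ to $(T_{k+1},S_k)$, each step changes on a set of measure at most $2^{-k}$ and gains at most $2^{-k}$ in entropy. Then keep $T_{k+1}$ fixed and construct $S_{k+1},\pi'_{k+1}$ in the same way.

By Lemma 7 and the Borel–Cantelli lemma, the points $T_k^vx$ and $S_k^vx$ and all the steps are eventually constant in $k$. The limits $T_\infty^v$ and $S_\infty^v$ preserve $\mu$ and obey the group law. The limiting steps express the generators of each limit in terms of the other, so $T_\infty$ and $S_\infty$ have the same orbits. By Fatou's lemma these steps have finite entropy.

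It remains to identify the limits; by symmetry we consider only $T_\infty$. By (3), each digit of $\pi_k(x)$ is eventually constant, so $\pi_k$ converges to a measure-preserving map $\pi$. We have
$$\mu(\pi_k^{-1}A\,\triangle\,\pi^{-1}A)\to0$$
for cylinder sets $A$, and hence by approximation for all measurable $A$. Letting $k\to\infty$ in $T_k^{-v}\pi_k^{-1}A=\pi_k^{-1}T^{-v}A$ shows that $\pi$ is a factor map from $T_\infty$ onto $T$.

Since $f_k$ is a function of $Q_j$ for every $j>k$, (3) also gives $\mu(P_k\ne f_k\circ\pi)\le2^{1-k}$. The $P_k$ increase and generate, so every measurable subset of $\Omega$ is $\pi$-measurable. Thus $\pi$ is an isomorphism. □

**4. Failure of transitivity.** Two entropy bounds will be used repeatedly. Suppose that $T,S$ have the same orbits, and that $\Sigma\cup\{0\}$ lies in a connected subgraph of the nearest-neighbor lattice with $k$ edges. The identity $c_{TS}(v+e_i,x)=c_{TS}(v,x)+c_{TS}(e_i,T^vx)$ gives
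$$H\bigl((c_{TS}(v))_{v\in\Sigma}\bigr)\le k\max_iH(c_{TS}(e_i)).\tag{4}$$
Next, suppose that $P$ takes at most $J\ge2$ values and agrees with a function of $\zeta$ outside a set of measure $\varepsilon\le1/2$. Fano's inequality says that $H(P\mid\zeta)\le H_2(\varepsilon)+\varepsilon\log J$. In particular,
$$H(P\mid\zeta)\le1\qquad\text{if }\varepsilon\le1/(4\log J).\tag{5}$$
Fano's inequality also shows that an action has zero entropy if $\liminf_\ell K(P,\varepsilon,\ell)/\ell^d=0$ for all $P,\varepsilon$.

LEMMA 8. *If $T\sim S$, then $T\times B\sim S\times B$.*

PROOF. Realize $T,S$ with the same orbits, and put $\widetilde S^v(x,\beta)=(T\times B)^{c_{ST}(v,x)}(x,\beta)$. The pair $(T\times B,\widetilde S)$ has the same cocycles as $(T,S)$. The map $v\mapsto c_{ST}(v,x)$ is a bijection of $\mathbb Z^d$. Therefore $\beta'_v=\beta_{c_{ST}(v,x)}$ is again an i.i.d. field independent of $x$, and $(x,\beta)\mapsto(x,\beta')$ is an isomorphism from $\widetilde S$ to $S\times B$. □

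PROOF OF THEOREM 1. Proposition 3(ii) and Theorem 2 give $L\sim R\sim O$. All three actions have zero entropy, by Proposition 3(i) in the case of $L$. Let $B$ have entropy $h$. By Lemma 8 and Proposition 3(iii), the actions $L\times B$, $R\times B$ and $O\times B$ are as required. □

PROOF OF PROPOSITION 3(i). Consider the partitions that depend, for some $n$, only on the first $n$ binary digits of $z_1,\dots,z_d$ and of $y_{-n},\dots,y_n$. They are dense. The pattern of such a partition on $\Lambda_\ell$ is determined by $n(d+\ell+2n)$ digits. □

For (ii) we redistribute the digits of the odometer, a device used in [5] to compare lattices of different ranks.

PROOF OF PROPOSITION 3(ii). Index the digits of $z$ by $\{1,\dots,d\}\times\{0,1,\dots\}$. Since $d\ge2$, there is a permutation of this set that sends $(d,k)$ to $(d,k^2)$ for every $k$. Let $\tau z$ be the result of moving the digits of $z$ accordingly, and put $O'=\tau^{-1}O\tau$. Under both $O$ and $O'$, the orbit of almost every $z$ consists of the points that differ from $z$ in finitely many digits.

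A generator of $O$ changes an initial block $1^k0$ of one coordinate of $z$ into $0^k1$. The resulting increment of $\tau z$ is a function of $k$, which is a geometric random variable. Thus $c_{OO'}(e_i)$ has finite entropy, and likewise so does $c_{O'O}(e_i)$. Define
$$R^v(z,y)=L^{c_{O'O}(v,z)}(z,y).$$
This is an action with the same orbits as $L$, and $(R,L)$ has the same cocycles as $(O',O)$. Hence $L\sim R$.

Let $P$ depend only on the first $n$ digits of the coordinates of $\tau z$ and of $y_{-n},\dots,y_n$. Put $N=\lceil\log_2(d\ell/\varepsilon)\rceil$, which exceeds $n$ for large $\ell$. With probability at least $1-\varepsilon$, adding any $v\in\Lambda_\ell$ to $\tau z$ changes only the first $N$ digits of each coordinate. On this event those digits determine $c_{O'O}(v,z)$. Moreover, only the digits of $z_d$ with index less than $\sqrt N$ can change, so the last component of $c_{O'O}(v,z)$ has absolute value at most $2^{\sqrt N+1}$.

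We therefore obtain a summary by recording these $dN$ digits, together with the first $n$ digits of $y_j$ for $|j|\le n+2^{\sqrt N+1}$. It has $\ell^{o(1)}$ bits, so $R$ is sublinear. □

When $B$ is trivial, (iii) reflects the fact that the single transformation $L^{e_d}$ has infinite entropy; compare [2], Section 3.4. In general we use two parallel lines. They carry the same symbols, whereas an equivalence with $O\times B$ would bound their mutual information.

PROOF OF PROPOSITION 3(iii). Suppose that copies $S$ of $L\times B$ and $T$ of $O\times B$ have the same orbits, with $C=\max_iH(c_{ST}(e_i))<\infty$. Let $J\ge2$ and $\varepsilon=1/(8\log J)$. In the coordinates of $S$, put $P=\lfloor Jy_0\rfloor$. Then $P\circ S^{e_1}=P$, and the variables $P\circ S^{je_d}$ are i.i.d. uniform on $J$ symbols.

Let $(z,\beta)$ now denote the coordinates of $T$. For some $m$, there is a function $\widetilde P$ of $\theta=z\bmod2^m$ and $(\beta_t)_{\|t\|_\infty\le m}$ with $\mu(P\ne\widetilde P)\le\varepsilon$. Choose $s\geq 1$ so large that, with probability at least $1-\varepsilon$, none of the finitely many vectors $c_{TS}(t)$, $\|t\|_\infty\le2m$, has first component $s$.

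For $0\le j<n$ put
$$a_j=c_{ST}(je_d),\qquad b_j=c_{ST}(se_1+je_d),$$
and let $\Phi$ be the list of these $2n$ vectors. By (4), $H(\Phi)\le(2n+s)C$. Call $j$ *crowded* if $\|b_i-a_j\|_\infty\le2m$ for some $i$. In that case $c_{TS}(b_i-a_j,S^{je_d}x)=se_1+(i-j)e_d$, so each $j$ is crowded with probability at most $\varepsilon$. Define
$$w=(\widetilde P\circ S^{je_d})_{j\text{ not crowded}},\qquad w'=(\widetilde P\circ S^{se_1+je_d})_{0\le j<n}.$$

Fix a value of $\theta$ and a value $\phi$ of $\Phi$. On the event that these values occur, $w$ and $w'$ coincide with fixed functions of two disjoint sets of the $\beta_t$. Let $\nu_{\phi,\theta}$ and $\nu'_{\phi,\theta}$ be the laws of those functions under the product measure. Since $\beta$ is independent of $\theta$,
$$\mu(\Phi=\phi,\ w=\omega,\ w'=\omega'\mid\theta)\le\nu_{\phi,\theta}(\omega)\,\nu'_{\phi,\theta}(\omega').$$
Take logarithms and expectations, and use the nonnegativity of relative entropy. This gives
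$$H(\Phi,w,w'\mid\theta)\ge H(w\mid\Phi,\theta)+H(w'\mid\Phi,\theta).$$
Hence the conditional mutual information satisfies $I(w;w'\mid\Phi,\theta)\le H(\Phi)$.

Now let $\gamma=(P\circ S^{je_d})_{0\le j<n}$, which has entropy $n\log J$. Each of its entries can be guessed from $(w,\Phi)$, and also from $w'$, with error probability at most $2\varepsilon$. By (5),
$$\begin{aligned}I(w;w'\mid\Phi,\theta)&\ge H(\gamma\mid\Phi,\theta)-H(\gamma\mid w,\Phi,\theta)-H(\gamma\mid w',\Phi,\theta)\\&\ge n\log J-H(\Phi)-H(\theta)-2n .\end{aligned}$$
Combine the two bounds, divide by $n$ and let $n\to\infty$. We obtain $\log J\le4C+2$, which is false for large $J$. □

**5. Gaussian actions.** Let $\rho$ be a symmetric probability measure on $(\mathbb R/\mathbb Z)^d$. Let $(\xi_v)_{v\in\mathbb Z^d}$ be the centered stationary Gaussian field with covariance $r=\widehat\rho$. If $r$ tends to zero, the shift on this field is free and mixing. We call it a *Gaussian action*.

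PROPOSITION 9. *For each $\alpha\in(1,d)$ there is a Gaussian action $G_\alpha$ with $\sum_v|r(v)|^{2d/\alpha}<\infty$ such that*
$$\liminf_{\ell\to\infty}K(P,\varepsilon,\ell)/\ell^a=0\qquad\text{for all }a>\alpha,\text{ all }P\text{ and all }\varepsilon>0 .$$

In particular, $G_\alpha$ has zero entropy.

PROPOSITION 10. *If $1<\alpha'<\alpha<d$, then $G_{\alpha'}\times B\not\sim G_\alpha\times B$.*

PROOF OF THEOREM 4. Take $B$ of entropy $h$, and use the actions $G_\alpha\times B$ for $\alpha\in(1,d)$. □

The spectral measures are chosen at random, in the spirit of Salem [17].

PROOF OF PROPOSITION 9. Put $p=2d/\alpha>2$, and let $\rho_0$ be Lebesgue measure. Suppose that $\rho_j$ is symmetric and $\|\widehat\rho_j\|_p<\infty$. For large $\lambda$, sample $N=\lceil\lambda^\alpha\log\lambda\rceil$ independent points from $\rho_j$. Let $\nu$ be the empirical measure of these points and their negatives. Let $\kappa$ be uniform on $[-1/\lambda,1/\lambda]^d$, and put $\rho_{j+1}=\nu*\kappa$. Then
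$$\widehat\rho_{j+1}-\widehat\rho_j=(\widehat\nu-\widehat\rho_j)\widehat\kappa+\widehat\rho_j(\widehat\kappa-1).$$
By dominated convergence, the $p$-norm of the second term tends to zero as $\lambda\to\infty$. For the first term, Hoeffding's inequality gives $\mathbf E|\widehat\nu(v)-\widehat\rho_j(v)|^p\le C_pN^{-p/2}$, and Parseval's identity gives $\|\widehat\kappa\|_p^p\le\|\widehat\kappa\|_2^2\le\lambda^d$. The product $N^{-p/2}\lambda^d$ tends to zero.

We may therefore choose $\lambda=\lambda_j\ge2\lambda_{j-1}$ and the sample so that $\|\widehat\rho_{j+1}-\widehat\rho_j\|_p\le2^{-j}$. The measures converge weakly to some $\rho$ with $\|\widehat\rho\|_p<\infty$. For each $j$, the support of $\rho$ lies within sup-distance $2/\lambda_j$ of the $2N$ points $t_1,\dots,t_{2N}$ used at stage $j$.

Fix a large $j$ and put $\ell=\lfloor\lambda/\log\lambda\rfloor$. Divide the support into sets $A_k$, each within distance $2/\lambda$ of $t_k$. The spectral representation $\xi_v=\int e^{2\pi iv\cdot t}Z(dt)$ gives
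$$\mathbf E\Bigl|\xi_v-\sum_ke^{2\pi iv\cdot t_k}Z(A_k)\Bigr|^2\le(8\pi d\ell/\lambda)^2\qquad\text{for }\|v\|_\infty\le2\ell .$$
Since $\sum_k\mathbf E|Z(A_k)|^2=1$, all the $|Z(A_k)|$ are at most $N$ except with probability $N^{-2}$. Let $\zeta$ record these numbers to precision $N^{-2}$, with one extra value for the exceptional event. The logarithm of its number of values is $O(N\log N)=\ell^{\alpha+o(1)}$.

From $\zeta$ we can estimate each $\xi_v$, $\|v\|_\infty\le2\ell$, with an error that tends to zero in probability as $j\to\infty$, uniformly in $v$. Let $P$ be determined by the positions of finitely many $\xi_v$ relative to finitely many thresholds. Then $\zeta$ is an $(\varepsilon,\ell)$-summary of $P$ for large $j$. Such partitions are dense. □

To prove Proposition 10, we read the Gaussian field of $G_\alpha$ on a set which, in the coordinates of the other action, has dimension between $\alpha'$ and $\alpha$. The first lemma supplies the set. The other two give lower and upper bounds for the entropy of what is read.

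LEMMA 11. *Let $b,m$ be integers with $2\le b<m<b^d$, and put $a=\log m/\log b$. Let $g\ge0$ be a function on $\mathbb Z^d$ with*
$$A:=g(0)+\sum_{t\ne0}\|t\|_\infty^{a-d}g(t)<\infty .$$
*For every $n$ there is a set $\Theta\subseteq\Lambda_{b^n}$ of size $m^n$ such that $\sum_{u,v\in\Theta}g(u-v)\le Am^n$, and such that $\Theta\cup\{0\}$ lies in a connected subgraph with at most $A'm^n$ edges. Here $A'=dbm/(m-b)$.*

PROOF. Divide $\Lambda_{b^n}$ into $b^d$ equal cubes and retain $m$ of them, chosen uniformly. Repeat independently in each retained cube, down to single sites. If the smallest $b$-adic cube containing two sites $u\ne v$ has side $b^k$, then both are retained with probability at most
$$(m/b^d)^{n+k}\le(m/b^d)^n\|u-v\|_\infty^{a-d}.$$
So the double sum has expectation at most $Am^n$, and some outcome satisfies the bound. Joining the corner of each retained cube to the corner of its parent uses at most $\sum_{j=1}^nm^jd\,b^{n-j+1}\le A'm^n$ edges. □

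LEMMA 12. *Let $\chi_1,\dots,\chi_N$ be jointly Gaussian standard normal variables with $\sum_{i,j}(\mathbf E\chi_i\chi_j)^2\le2AN$, and let $J\ge2$ be an integer. Each value of the vector $(\lfloor J\chi_i\rfloor\bmod J)_{i\le N}$ has probability at most $(2/J)^{N/(8A)}$.*

PROOF. On the span of the $\chi_i$ in $L^2$, the operator $\Gamma=\sum_i\chi_i\otimes\chi_i$ has Hilbert–Schmidt norm at most $\sqrt{2AN}$. If $\Pi$ is an orthogonal projection of rank $k\le N/(8A)$, then
$$\sum_i\|\Pi\chi_i\|^2=\operatorname{tr}(\Pi\Gamma)\le\sqrt{2kAN}\le N/2 .$$
We can therefore select successively at least $N/(8A)$ of the variables, each having conditional variance at least $1/2$ given the earlier ones. A normal variable with variance at least $1/2$, taken modulo $1$, has density at most $1+1/\sqrt\pi<2$. So each selected entry takes any prescribed value with conditional probability at most $2/J$. □

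The next lemma, and its use on sparse connected sets, adapt the method of [1] and [13].

LEMMA 13. *Let $T,S$ have the same orbits, and let $P$ be a partition whose process under $S$ has zero entropy. For any sets $\Sigma_n\subseteq\Lambda_n$,*
$$H\bigl((P\circ T^v)_{v\in\Sigma_n}\bigm|(c_{TS}(v))_{v\in\Sigma_n}\bigr)=o(n^d).$$

PROOF. Let $P$ have $J$ values, and fix $0<\varepsilon<1/6$. The pattern $(P\circ S^v)_{v\in\Lambda_s}$ has entropy $o(s^d)$. By Markov's inequality, for large $s$ it lies with probability at least $1-\varepsilon$ in a set of at most $e^{\varepsilon s^d}$ *typical* patterns. Take a tower of shape $\Lambda_s$ for $S$, apply (1), and discard the columns with atypical patterns. The remaining tower has measure at least $1-2\varepsilon$.

Call $v\in\Lambda_n$ *inner* if $T^vx$ lies in a column whose base point is $T^ux$ for some $u\in\Lambda_n$. For large $n$, the expected number of sites that are not inner is at most $3\varepsilon n^d$. Mark each $v\in\Sigma_n$ that is not inner with $P(T^vx)$. If $v$ is inner and is the lexicographically first site of $\Sigma_n$ in its column, mark it with its position in the column and the pattern of that column. The expected number of marks of this second kind is at most $(n/s)^d$. Leave the other sites blank.

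The marks and the vectors $c_{TS}(v)$, $v\in\Sigma_n$, locate all the marked columns in the coordinates of $S$. They therefore determine $P(T^vx)$ for every $v\in\Sigma_n$. By subadditivity and concavity, the marks have entropy at most
$$n^d\bigl[H_2(3\varepsilon)+3\varepsilon\log J+H_2(s^{-d})+s^{-d}\log s^d+\varepsilon\bigr].$$
Let $n\to\infty$, then $s\to\infty$, and then $\varepsilon\to0$. □

PROOF OF PROPOSITION 10. Suppose that copies $T$ of $G_{\alpha'}\times B$ and $S$ of $G_\alpha\times B$ have the same orbits. Write $c=c_{TS}$, and suppose that $C=\max_iH(c(e_i))<\infty$. Let $\xi$ be the Gaussian field of $S$, with covariance $r$. Choose integers $b,m$ such that $a=\log m/\log b$ lies in $(\alpha',\alpha)$.

Put $g(t)=\mathbf E\,r(c(t))^2$. Since $t\mapsto c(t,x)$ is a bijection, Jensen's inequality gives
$$\sum_tg(t)^{d/\alpha}\le\sum_v|r(v)|^{2d/\alpha}<\infty .$$
The exponent conjugate to $d/\alpha$ is $q=d/(d-\alpha)$, and $(d-a)q>d$. By Hölder's inequality, the constant $A$ in Lemma 11 is finite. Let $\Theta$ be the set given by that lemma, for an $n$ to be chosen. Fix $J\ge2$ and define
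$$P=\lfloor J\xi_0\rfloor\bmod J,\qquad \Phi=(c(v))_{v\in\Theta},\qquad w=(P\circ T^v)_{v\in\Theta}.$$

We first bound $H(w)$ from below. Since $c(u,x)-c(v,x)=c(u-v,T^vx)$, Markov's inequality shows that
$$\sum_{u,v\in\Theta}r(c(u)-c(v))^2\le2Am^n$$
with probability at least $1/2$. Let $\phi=(\phi_v)$ be a value of $\Phi$ satisfying this bound. On $\{\Phi=\phi\}$, the word $w$ is read from the variables $\xi_{\phi_v}$ at fixed sites. Lemma 12 gives $\mu(\Phi=\phi,\ w=\omega)\le(2/J)^{m^n/(8A)}$ for every $\omega$. Hence $H(\Phi,w)\ge m^n\log(J/2)/(16A)$, and by (4),
$$H(w)\ge m^n\Bigl(\frac{\log(J/2)}{16A}-CA'\Bigr).\tag{6}$$

For the upper bound, let $\mathcal G$ be the Gaussian factor of $T$, and let $\beta$ be its i.i.d. field. Choose $\widetilde P$, with values among those of $P$, such that $\mu(P\ne\widetilde P)\le1/(4\log J)$. We may take $\widetilde P$ to be a function of a $\mathcal G$-measurable partition $P'$ and of $(\beta_t)_{\|t\|_\infty\le s}$, for some $s$. Let $\varepsilon$ be small enough for (5) to apply to $P'$.

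By Proposition 9, $K(P',\varepsilon,\ell)\le(\ell/b)^a$ for arbitrarily large $\ell$. Take such an $\ell$, and choose $n$ with $b^n\le\ell<b^{n+1}$. We may assume that $M:=b^n+2s\le m^n$. Then $K(P',\varepsilon,\ell)\le m^n$, so (5) gives
$$H\bigl((P'\circ T^v)_{v\in\Theta}\bigr)\le2m^n .$$

For $j\in\Lambda_k$, let $w_j$ and $\widetilde w_j$ be the patterns of $P$ and $\widetilde P$ under $T$ on $\Theta+Mj$. The $\widetilde w_j$ use disjoint sets of the $\beta_t$, so they are conditionally independent given $\mathcal G$. The conditional law of $\widetilde w_0$ depends only on the pattern of $P'$ on $\Theta$. By stationarity and (5),
$$H(\widetilde w_j\mid\mathcal G)\ge H(\widetilde w_0)-2m^n\ge H(w)-3m^n .$$
One more application of (5) yields
$$H\bigl((w_j)_{j\in\Lambda_k}\bigr)\ge k^d\bigl(H(w)-4m^n\bigr).$$

On the other hand, the sets $\Theta+Mj$ and the origin lie in a connected subgraph with at most $k^d(A'm^n+M)$ edges. The process of $P$ under $S$ has zero entropy. So (4) and Lemma 13 give
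$$H\bigl((w_j)_{j\in\Lambda_k}\bigr)\le Ck^d(A'+1)m^n+o(k^d)\qquad\text{as }k\to\infty .$$
Thus $H(w)\le m^n(CA'+C+4)$. The constants $A,A',C$ do not depend on $J$, so this contradicts (6) when $J$ is large. □

**Open problems.**

(i) Can any two actions of $\mathbb Z^d$ with the same entropy be joined by a finite chain of Shannon orbit equivalences between actions of $\mathbb Z^d$? In particular, can $G_\alpha$ be joined to the odometer?

(ii) Which actions with $K(P,\varepsilon,\ell)=O(\ell)$ are equivalent to the odometer? Commuting hyperbolic toral automorphisms are covered by neither Theorem 2 nor the argument for Proposition 3(iii).

(iii) Do Theorems 1 and 4 hold for every finitely generated amenable group that is not virtually cyclic?
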